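\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sV}{\mathcal{V}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pic}{pic}
\DeclareMathOperator{\trf}{trf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator*{\colim}{colim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
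\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Cyclic orientations, string topology, and complex cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Westerland showed that the string homology of a closed manifold is a gravity algebra in every ring homology theory which orients the manifold. We remove the orientation hypothesis for periodic complex cobordism and for all even periodic $E_\infty$-rings, by twisting the loop space with the circle transfer of the tangent bundle. The resulting structure exists at the level of spectra. Conversely, an $E_\infty$-ring over which all manifolds admit such twists must be complex orientable.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed connected smooth $d$-manifold, $LM$ its free loop space, and $\T$ the circle group, acting by rotation. When $M$ is oriented, Chas and Sullivan \cite{cs} define a loop product on $H_*(LM)$, and from it the operations
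\begin{equation}\label{mk}
\overline m_k(a_1,\dots,a_k)=p\big(\trf(a_1)\cdots\trf(a_k)\big),\qquad k\ge2,
\end{equation}
on $H_*(LM_{h\T})$. Here $\trf$ is the circle transfer and $p$ is induced by $LM\to LM_{h\T}$. The operation $\overline m_2$ is the string bracket.

Recall Getzler's gravity operad $Grav(k)=\Sigma H_*(\sM_{0,k+1})$, which is generated by a bracket $\{a_1,\dots,a_k\}$ in each arity $k\geq2$ \cite{getz}. Westerland lifted it to an operad $\sG$ of spectra with $\sG(k)\simeq\Sigma\Sigma^\infty_+\sM_{0,k+1}$. His main theorem \cite[Theorem 1.1]{wes} says that $\Sigma^{1-d}h_*(LM_{h\T})$ is an algebra over $Grav_{h_*}=h_*(\sG)$ whenever the ring theory $h_*$ orients $TM$, and that in singular homology the brackets are the $\overline m_k$. This has since been refined to real chains by Wang \cite{wang}, and to spectra by Brav and Rozenblyum \cite{br}. Bianchi \cite{bia} constructs coherent operations in all genera over an $E_\infty$-ring.

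All of these results assume an orientation. In $K$-theory, for instance, this excludes every manifold which is not spin$^c$. The ring spectrum $LM^{-TM}$ of Cohen and Jones \cite{cj} needs no orientation, but it is defined by evaluating loops at a base point, which breaks the rotational symmetry. In integral homology Abouzaid \cite{abo} repaired this with a local system, obtaining a $\Z/2$-graded Batalin--Vilkovisky algebra for any $M$. Blakey \cite[\S1.3]{bla} expects an analogue over periodic complex cobordism $MUP$, and asks for the appropriate rotation invariant local system.

Let $R$ be an $E_\infty$-ring. A \emph{twist} on a space $X$ is a map $\omega$ from $X$ to the space $\Pic R$ of invertible $R$-modules; its Thom spectrum is $X^\omega=\colim_X\omega$. We write the tensor product of twists additively, and put $J(V)=R\wedge S^V$ for a virtual bundle $V$. Call a twist $\omega$ on $LM_{h\T}$ \emph{multiplicative} if there is an equivalence
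\begin{equation}\label{mult}
pr_1^*\omega+pr_2^*\omega+ev^*J(TM-d)\simeq concat^*\omega\qquad\text{on }LM\times_MLM.
\end{equation}
This is what is needed to write down a loop product in the manner of \cite{cj}, namely
\begin{equation}\label{prod}
LM^\omega\wedge_RLM^\omega\longrightarrow(LM\times_MLM)^{pr_1^*\omega+pr_2^*\omega+ev^*J(TM)}\longrightarrow\Sigma^dLM^\omega,
\end{equation}
the Pontrjagin--Thom collapse followed by concatenation. Formula (\ref{mk}) then makes sense in twisted homology. We call $R$ \emph{even} if $\pi_{odd}R=0$, and \emph{even periodic} if in addition $\pi_2R$ contains a unit.

\begin{theorem}\label{main}
Let $R$ be an $E_\infty$-algebra over $MUP$, or an even periodic $E_\infty$-ring. Every closed connected $d$-manifold $M$, orientable or not, has a multiplicative twist $\omega$ on $LM_{h\T}$ with the following properties.
\begin{enumerate}
\item The rotation action and the product (\ref{prod}) on $\Sigma^{-d}LM^\omega$ extend to an action of the framed little disk operad in $R$-modules.
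\item The $R$-module $\Sigma^{1-d}(LM_{h\T})^\omega$ is an algebra over $\sG$.
\item For any commutative monoid $h$ in the homotopy category of $R$-modules, the twisted string homology $\Sigma^{1-d}\pi_*(h\wedge_R(LM_{h\T})^\omega)$ is a $Grav_{h_*}$-algebra whose brackets are given by (\ref{mk}).
\end{enumerate}
If $M$ is $R$-orientable, one may take $\omega=0$ and recover the operations of Chas and Sullivan.
\end{theorem}

One would like such a theorem for every $R$, and above all for the sphere spectrum. This is impossible: if $\eta\ne0$ in $\pi_1R$, then $\CP^2$ has no multiplicative twist at all. Up to an extension of scalars, we can say exactly which coefficients work.

\begin{theorem}\label{iff}
For an $E_\infty$-ring $R$ the following are equivalent.
\begin{enumerate}
\item $R$ is complex orientable.
\item There is an $E_\infty$-map $R\to R'$, injective on homotopy groups, such that the conclusion of Theorem \ref{main} holds over $R'$ for every $M$.
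\item There is an $E_\infty$-map $R\to R'$, injective on homotopy groups, such that every $\CP^N$ has a multiplicative twist over $R'$.
\end{enumerate}
In (2) one may take $\pi_*R'=\pi_*R[b_0^{\pm1},b_1,b_2,\dots]$.
\end{theorem}

More generally, we shall replace orientability by a weaker condition which makes sense for any pair $(M,R)$ and is decided by a single cohomology class. The coherence of the operad actions comes from the cyclic Deligne conjecture, proved in \cite{br}. What is new here is the construction of the twists and of the Calabi--Yau structures to which that theorem is applied, together with the converse.

\section{Summary of the paper}

We work with $\infty$-categories. Throughout, $E=\pic R$ is the connective spectrum with $\Omega^\infty E=\Pic R$, so that $\pi_1E=(\pi_0R)^\times$ and $\pi_nE=\pi_{n-1}R$ for $n\ge2$. Homotopy classes of twists on $X$ form the group $E^0(X)$, and $J$ is a map of spectra $ko\to E$; see \cite{abg}. We give $M$ a base point and put $\xi=d-TM\in\widetilde{KO}{}^0(M)$.

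\subsection{Cyclic orientations}

A map $f:M\to B\Pic R=\Omega^\infty\Sigma E$ can be integrated around loops. Using the invariant framing of the circle, this gives a twist
$$\omega_f=\trf^*ev^*f\in E^0(LM_{h\T}).$$

\begin{definition}
A \emph{cyclic $R$-orientation} of $M$ is a map $f:M\to B\Pic R$ together with an equivalence between the restriction of $\omega_f$ to the constant loops $M\times B\T$ and the pullback of $J\xi$ from $M$.
\end{definition}

An $R$-orientation of $TM$ gives a cyclic orientation with $f=0$.

\begin{theorem}\label{structure}
Let $R$ be any $E_\infty$-ring, and let $f$ be part of a cyclic $R$-orientation of $M$. Then $\omega_f$ is multiplicative and has properties (1)--(3) of Theorem \ref{main}. For an ordinary orientation, the operations are those of Chas and Sullivan.
\end{theorem}

\subsection{Examples of cyclic orientations}

\begin{theorem}\label{exist}
$M$ is cyclically $R$-orientable in each of the following cases.
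\begin{enumerate}
\item $R$ is an $E_\infty$-algebra over $MUP$, or is even periodic.
\item $R$ is an $E_\infty$-algebra over $MU$, or is even, and $w_1(M)$ lifts to an integral class.
\item $TM\otimes\C$ is stably trivial, and $R$ is arbitrary.
\end{enumerate}
\end{theorem}

Theorem \ref{main} follows from Theorem \ref{structure} and case (1). Case (3) applies to $R=\bS$, so it gives gravity algebras in every commutative ring homology theory. For the Klein bottle their bracket is nonzero (Example \ref{klein}).

\subsection{Limits to the construction}

The main content of Theorem \ref{iff} is the following statement, which assumes no coherence and nothing about the origin of the twist.

\begin{theorem}\label{nogo}
Let $R\to R'$ be an $E_\infty$-map which is injective on homotopy groups. Suppose that for each $N$ the $R'$-twist $J(2N-T\CP^N)$ extends along $\CP^N\to(L\CP^N)_{h\T}$. Then $R$ is complex orientable.
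\end{theorem}

One may ask whether complex orientability already guarantees cyclic orientations over $R$ itself. It does not, even in the absence of a fundamental group.

\begin{proposition}\label{counter}
There is a complex orientable $E_\infty$-ring $R$ and a simply connected closed manifold which is not cyclically $R$-orientable.
\end{proposition}

We note three things that are not claimed. For a fixed pair $(M,R)$, we do not show that every twisted gravity structure comes from a cyclic orientation. We make no comparison with Floer theory, so we address only the topological side of Blakey's question. Finally, our homology theories live over an $E_\infty$-ring, whereas in the oriented case \cite{wes} allows rings up to homotopy.

\subsection{Structure of the paper}

Section \ref{twists} constructs $\omega_f$ and the obstruction to cyclic orientability. Section \ref{examples} proves Theorem \ref{exist}, and section \ref{string} proves Theorem \ref{structure}. Theorems \ref{nogo} and \ref{iff} are proved in section \ref{converse}. Two computations of Hochschild homology, and the proof of Proposition \ref{counter}, are deferred to section \ref{tech}.

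\section{Constructing twists}\label{twists}

\subsection{Transgression}

The invariant framing of $\T$ gives a Pontrjagin--Thom map $S^1\to\Sigma^\infty_+\T$. It is equivariant for the trivial action on $S^1$, and has degree one on the top cell. Restriction along it is an equivariant map
$$\textstyle\int:F(\T_+,\Sigma E)\longrightarrow E,$$
where $\T$ acts trivially on $E$. It is the identity on the based loops $F(S^1,\Sigma E)=E$. For any space $X$ and any $f:X\to\Omega^\infty\Sigma E$, we define $\omega_f:LX_{h\T}\to\Pic R$ to be the map induced by $\int\circ Lf$. This is the precise meaning of $\trf^*ev^*f$.

Let $t\in\pi^{-1}(B\T)$ be the transfer of the universal circle bundle, that is, the equivariant composite $S^1\to\Sigma^\infty_+\T\to\bS$. Its restriction to a point is $\eta$. By construction,
\begin{equation}\label{const}
\omega_f|_{X\times B\T}=f\times t.
\end{equation}

\subsection{The obstruction}

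Define $W$ by the cofiber sequence
$$W\xrightarrow{\ a\ }\Sigma^\infty_+B\T\xrightarrow{\ t\ }S^{-1}.$$
It has one cell in each even dimension $\ge-2$; it is the spectrum usually called $\CP^\infty_{-1}$. Put $e=a^*(1)\in\pi^0(W)$ and
$$\ob(M,R)=J\xi\times e\in E^0(M\wedge W).$$

\begin{proposition}\label{obstruction}
$M$ is cyclically $R$-orientable if and only if $\ob(M,R)=0$. In that case $J\xi=\eta f$ for some $f\in E^1(M)$.
\end{proposition}

\begin{proof}
By (\ref{const}), we must solve $f\times t=J\xi\times1$. The sequence
$$E^1(M)\xrightarrow{\ \times t\ }E^0(M\times B\T)\xrightarrow{\ a^*\ }E^0(M_+\wedge W)$$
is exact. Since $\xi$ is reduced, $a^*(J\xi\times1)$ lies in the summand $E^0(M\wedge W)$, where it is $\ob(M,R)$. For the second statement, restrict to a point of $B\T$.
\end{proof}

\subsection{The transfer in real $K$-theory}

All of our existence results rest on the next observation.

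\begin{lemma}\label{eta}
The image of $t$ in $KO^{-1}(B\T)$ is the constant class $\eta$.
\end{lemma}

\begin{proof}
The nontrivial irreducible real representations of $\T$ are of complex type, and $KU^{-1}(pt)=0$. Thus $KO^{-1}_\T(pt)=KO^{-1}(pt)=\Z/2$. By the completion theorem \cite{as}, restriction $KO^{-1}(B\T)\to KO^{-1}(pt)$ is an isomorphism, and it carries $t$ to $\eta$.
\end{proof}

We shall combine this with the two Wood cofiber sequences
$$\Sigma KO\xrightarrow{\ \eta\ }KO\xrightarrow{\ \otimes\C\ }KU,\qquad KU\xrightarrow{\ r\ }KO\xrightarrow{\ \eta\ }\Sigma^{-1}KO,$$
where $r$ is realification. We write $bo=\tau_{\ge1}KO$ and $bu=\tau_{\geq2}KU$.

\section{Examples of cyclic orientations}\label{examples}

Recall that $MUP$ is the Thom spectrum of $ku\xrightarrow{r}ko\to\pic\bS$. If $R$ is an $E_\infty$-algebra over $MUP$, then $Jr:ku\to E$ has a preferred null-homotopy; if it is one over $MU$, the same holds for $Jr|_{bu}$ \cite{ab}. The three subsections below prove Theorem \ref{exist}.

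\subsection{Periodic complex cobordism}

Since $\eta:\pi_0KO\to\pi_1KO$ is onto, the second Wood sequence gives a cofiber sequence of connective covers $ku\to ko\xrightarrow{\eta}\Sigma^{-1}bo$. Over $MUP$ we therefore obtain a map
$$j:\Sigma^{-1}bo\to E\qquad\text{with}\qquad j\circ\eta\simeq J.$$
Regard $\xi$ as an element of $(\Sigma^{-1}bo)^1(M)$, and set $f=j\xi$. The group $(\Sigma^{-1}bo)^0(M\times B\T)$ is $KO^{-1}(M\times B\T)$, so Lemma \ref{eta} gives
$$f\times t=j(\xi\times t)=j(\eta\xi\times1)=J\xi\times1.$$
This is a cyclic orientation. Its twist is the image under $j$ of the explicit class
$$\trf^*ev^*(d-TM)\in KO^{-1}(LM_{h\T}).$$
Essentially the same map $j$ appears in \cite[\S1.3]{bla}. There it is composed with a retraction $LBO\to\Omega BO$ which is not equivariant; here the transfer takes its place.

\subsection{Stably trivial complexification}

If $\xi\otimes\C=0$, the first Wood sequence gives $\xi=\eta\zeta$ with $\zeta\in KO^1(M)=ko^1(M)$. By Lemma \ref{eta}, $\zeta\times t=\xi\times1$, so $f=J\zeta$ is a cyclic orientation over any $R$. In this case $\omega_f$ is a virtual vector bundle.

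\subsection{Even rings, and $MU$}

By Lemma \ref{eta}, $\eta e=a^*t=0$ in $KO^{-1}(W)$. Hence $e=r(u)$ for some $u\in KU^0(W)$, and the projection formula gives
$$\xi\times e=r\big((\xi\otimes\C)\times u\big)\in KO^0(M\wedge W).$$
The cells of $M\wedge W$ have dimension $\ge-1$, and $\pi_iKO=0$ for $-3\le i\le-1$. So this group is also $ko^0(M\wedge W)$. Let $M\to BU$ classify $\xi\otimes\C$, and let $\gamma\in\widetilde{KU}{}^0(BU)$ be the universal class. Since $BU\wedge W$ is connective, $\gamma\times u$ lifts to $ku$, and $\ob(M,R)$ is the composite
\begin{equation}\label{factor}
M\wedge W\longrightarrow BU\wedge W\xrightarrow{\ \gamma\times u\ }ku\xrightarrow{\ Jr\ }E.
\end{equation}

Suppose that $R$ is even periodic. Then $\Sigma^2R\simeq R$, so $Jr$ vanishes on $\pi_0$ and lifts to $\tau_{\ge1}E$. The homotopy of $\tau_{\ge1}E$ lies in odd degrees, while $BU\wedge W$ has only even cells. Every map between them is null, by induction over the cells, so $\ob(M,R)=0$. (Even cells are used in a similar way by Chadwick and Mandell \cite{cm}.) This completes case (1).

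If $w_1(M)$ lifts to an integral class, then $c_1(\xi\otimes\C)=\beta w_1(M)=0$, and we may replace $BU$ by $BSU$ in (\ref{factor}). As $BSU\wedge W$ has even cells of dimension $\ge2$, we may also replace $ku$ by $bu$. Now $Jr|_{bu}$ is null if $R$ is an $MU$-algebra. It always lifts to $\tau_{\geq1}E$, so for even $R$ the previous argument applies. This proves case (2). \qed

\begin{example}
$M$ is cyclically $H\Z$-orientable exactly when $w_1(M)$ lifts to an integral class. Sufficiency is case (2). Conversely, suppose $J\xi=\eta f$. Evaluating $f$ on loops gives a homomorphism $\pi_1M\to\pi_0E=\Z$. Since $\eta:\pi_0E\to\pi_1E=\{\pm1\}$ is onto, this homomorphism lifts $w_1$. So $\R P^2$ shows that periodicity is needed in case (1).
\end{example}

\begin{example}
The Wu manifold $SU(3)/SO(3)$ is not spin$^c$. Its stable tangent bundle is associated to the representation $\mathrm{Sym}^2\R^3$, whose complexification extends to $SU(3)$. So it falls under case (3).
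\end{example}

\section{String homology}\label{string}

\subsection{Twisted local systems}

Let $\sA$ be a presentably symmetric monoidal $\infty$-category. An endofunctor $F$ of a dualizable presentable $\sA$-linear category $\sD$ has a trace $\Tr(F)\in\sA$. (Functors are linear and preserve colimits.) Put $HH_*(\sD)=\Tr(\mathrm{id})$ and $HH^*(\sD)=\Hom(\mathrm{id},\mathrm{id})$. Functoriality of the trace gives cap products $\Hom(\mathrm{id},F)\otimes HH_*(\sD)\to\Tr(F)$.

By \cite[Theorem 2.14]{hss}, $HH_*$ is a symmetric monoidal functor to objects of $\sA$ with $\T$-action, defined on functors which have a linear, colimit-preserving right adjoint. It commutes with base change in $\sA$. When $\sA$ is the category $\sS$ of spaces, $HH_*$ of the category of local systems on $X$ is $LX$ with its rotation action, naturally in $X$; see \cite{goo} and \cite[\S\S3--4]{ccry}. We use the following theorem from the introduction of \cite{br}.

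\begin{theorem}[Brav--Rozenblyum]\label{BR}
Let $\sD$ be a dualizable $R$-linear category, and let $\theta\in\pi_d(HH_*(\sD)^{h\T})$. Suppose that $-\cap\theta:HH^*(\sD)\to\Sigma^{-d}HH_*(\sD)$ is an equivalence. Then the $E_2$-structure of $HH^*(\sD)$ and the circle action on $\Sigma^{-d}HH_*(\sD)$ extend to an action of the framed little disk operad.
\end{theorem}

The space $B\Pic\sA$ classifies $\sA$-linear categories equivalent to $\sA$. So a map $f:X\to B\Pic\sA$ is a family $\sD_x$ of such categories. Let $\sD_f=\colim_{x\in X}\sD_x$, with structure functors $i_x:\sD_x\to\sD_f$. This is the category of $f$-twisted local systems. For connected $X$ it is the category of modules over the Thom object of $\Omega f$ \cite[\S7]{ccry}. In particular it is dualizable. Since a colimit of presentable categories over a space is also the limit, a map of spaces over $B\Pic\sA$ induces a functor whose right adjoint is restriction. Thus $HH_*(\sD_f)$ is functorial in $(X,f)$.

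For an endofunctor $F$ of $\sD_f$, define objects of $\sA$ by
$$F_x=\Hom(i_x,Fi_x),\qquad B_x=\Hom(i_x,i_x),\qquad\ell_x=HH_*(\sD_x).$$

\begin{lemma}\label{colim}
There are equivalences, natural in $F$,
$$\Hom(\mathrm{id},F)\simeq\lim_{x}F_x,\qquad\Tr(F)\simeq\colim_{x}F_x\otimes\ell_x.$$
For $F=\mathrm{id}$ the first is an equivalence of algebras. The map $\colim_x\ell_x\to HH_*(\sD_f)$ given by the $HH_*(i_x)$ is induced by the units of the $B_x$. Cap products are induced by the composition maps $F_x\otimes B_x\to F_x$.
\end{lemma}

\begin{proposition}\label{HH}
Let $\sA$ be the category of $R$-modules. After adjusting the identification $B\Pic\sA\simeq\Omega^\infty\Sigma E$ by an automorphism of $E$, there is a $\T$-equivariant equivalence
$$HH_*(\sD_f)\simeq LX^{\omega_f},$$
natural in $(X,f)$. The formula of Lemma \ref{colim} is the decomposition of $LX^{\omega_f}$ along the fibers of $ev$. Moreover, there is an equivalence $\omega_f(\alpha)+\omega_f(\beta)-\ell_x\simeq\omega_f(\alpha\beta)$, natural in $x$ and in $\alpha,\beta\in\Omega_xX$, which together with concatenation induces the product on $B_x=(\Omega_xX)^{\omega_f-\ell_x}$.
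\end{proposition}

Both are proved in section \ref{tech}. Without the circle action, the proposition is due to Blumberg, Cohen and Schlichtkrull \cite{bcs}; see also \cite{ccry}, whose method we follow.

\subsection{The framed disk action}

Fix a cyclic orientation, and write $\omega=\omega_f$. We follow the usual construction of a Calabi--Yau structure on untwisted local systems \cite{bd}, pushing forward a fundamental class from the constant loops.

By naturality in Proposition \ref{HH}, the map $\colim_x\ell_x\to HH_*(\sD_f)$ is the inclusion of constant loops $M^\omega\to LM^\omega$, as a $\T$-map. The cyclic orientation identifies $\ell_x$ with $R\wedge S^{d-T_xM}$, carrying the \emph{trivial} action, naturally in $x$. So the Pontrjagin--Thom class $[M]\in\pi_0(M^{-TM})$ determines a class in $\pi_d((M^\omega)^{h\T})$. Let $\theta\in\pi_d(HH_*(\sD_f)^{h\T})$ be its image.

By Lemma \ref{colim}, for each $F$ the cap product with $\theta$ is the map
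$$-\cap[M]:\lim_{x\in M}F_x\longrightarrow\colim_{x\in M}F_x\wedge S^{-T_xM}.$$
This is an equivalence, by Poincar\'e duality for parametrized spectra \cite{kle,ms}. Theorem \ref{BR} therefore makes
$$A=\Sigma^{-d}LM^\omega\simeq\lim_xB_x$$
an algebra over the framed little disks, with circle action given by rotation.

Substituting $\ell_x\simeq J\xi_x$ in the last statement of Proposition \ref{HH} gives (\ref{mult}), so $\omega$ is multiplicative. The product of two sections of $B$ is obtained by restricting their external product to the diagonal of $M\times M$ and multiplying in the fibers. Poincar\'e duality converts this restriction into the Pontrjagin--Thom collapse \cite{ck}, so the product on $A$ is (\ref{prod}). For an ordinary orientation, $B_x=R\wedge\Omega_xM_+$ and (\ref{mult}) is the orientation itself. The product is then the collapse followed by the Thom isomorphism and concatenation, which is the loop product of \cite{cs,cj}. This proves property (1).

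\subsection{The string bracket}

It remains to apply Westerland's transfer construction \cite[Corollary 2.4]{wes}, which we recall in a convenient form. A framed disk algebra is an algebra over the little disk operad $\sC_2$ in objects with $\T$-action \cite{sw}. The functor $N(Y)=\Sigma Y_{h\T}$ is the fiber of the lax symmetric monoidal transformation $Y^{h\T}\to Y^{t\T}$ \cite[Corollary I.4.3]{ns}. Hence it is non-unitally lax symmetric monoidal, and its structure maps factor through module pairings $N(Y)\wedge Z^{h\T}\to N(Y\wedge Z)$.

It follows that $N(A)=\Sigma^{1-d}(LM_{h\T})^\omega$ is an algebra over $N(\Sigma^\infty_+\sC_2)$. The terms of this operad in arity $\geq2$ form $\sG$, as $\T$ acts freely on $\sC_2(k)$ with quotient equivalent to $\sM_{0,k+1}$ \cite[Corollary 2.8, \S8.1]{wes}. This proves (2). Applying the lax symmetric monoidal functor $\pi_*(h\wedge_R-)$ gives the algebra in (3).

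The bracket of arity $k$ is the image of the generator of $N(\Sigma^\infty_+\T)=S^1$ under the inclusion of an orbit $\T\to\sC_2(k)$. The pairing
$$N(\Sigma^\infty_+\T)\wedge Z^{h\T}\longrightarrow N(\T_+\wedge Z)\simeq\Sigma Z$$
is natural in $Z$ and preserves the unit. By the Yoneda lemma it is the suspension of the forgetful map $Z^{h\T}\to Z$. Take $Z$ to be the $k$th smash power of $A$. The composite $N(A)\to A^{h\T}\to A$ is $\trf$. The equivariant map $\T_+\wedge Z\to A$ given by the orbit extends the $k$-fold product, so on homotopy orbits it induces that product followed by $p$. Thus
$$\{a_1,\dots,a_k\}=p\big(\trf(a_1)\cdots\trf(a_k)\big),$$
with the signs dictated by the suspensions. This completes the proof of Theorem \ref{structure}. \qed

\begin{example}\label{klein}
The Klein bottle $K$ is a circle bundle over a circle, and $TK\otimes\C$ is pulled back from the base, so it is trivial. Choose a cyclic $\bS$-orientation, and let $h$ be any nonzero commutative ring spectrum. A fiber $\alpha$ and a section $\beta$ give point classes $[\alpha]$ and $[\beta]$ in twisted string homology. Their transfers are carried by the circles of rotations of $\alpha$ and $\beta$, whose images under $ev$ meet transversely in one point. So $\{[\alpha],[\beta]\}=\pm[\alpha\beta]$. The element $\alpha\beta$ generates its own centralizer in $\langle\alpha,\beta\mid\beta\alpha\beta^{-1}=\alpha^{-1}\rangle$, so its component of $LK_{h\T}$ is contractible. The bracket therefore generates a free $h_*$-summand. By contrast, $K$ is $h$-orientable only when $2=0$ in $h_*$.
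\end{example}

\section{Complex orientability}\label{converse}

Let $H$ be the hyperplane bundle on $\CP^\infty$, and put $\lambda=J(H-2)$. Then $J(2N-T\CP^N)=-(N+1)\lambda$. For $n\ge1$ let $Y=\CP^{n-1}\times\CP^1$, with hyperplane bundles $H_1$ and $H_2$. Let $g,g':Y\to\CP^n$ classify $H_1$ and $H_1\otimes H_2$.

\begin{lemma}\label{shear}
If $N\ge n+1$ and $\omega$ is a twist on $(L\CP^N)_{h\T}$ with restriction $\kappa_0$ to $\CP^N$, then $g^*\kappa_0=g'^*\kappa_0$.
\end{lemma}

\begin{proof}
Let $s:Y\to\CP^1\subset B\T$ classify $H_2$, whose circle bundle is $Q=\CP^{n-1}\times S^3$. Lifts of $s$ to $(L\CP^N)_{h\T}$ are equivariant maps $Q\to L\CP^N$, that is, arbitrary maps $Q\to\CP^N$. The lifts $(g,s)$ and $(g',s)$ through the constant loops correspond to the pullbacks of $g$ and $g'$ to $Q$. These are homotopic, because $H_2$ is trivial on $Q$ and $\dim Q\le2N$. Hence $(g,s)^*\omega=(g',s)^*\omega$.

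Let $z\in\pi^2(\CP^1)$ be the generator. The restriction of $\omega$ to $\CP^N\times\CP^1$ has the form $\kappa_0+\kappa_1z$ with $\kappa_1\in E^{-2}(\CP^N)$. We have shown that
$$g^*\kappa_0-g'^*\kappa_0=(g'^*\kappa_1-g^*\kappa_1)z.$$
The class in parentheses vanishes on $\CP^{n-1}\times pt$, so it is a multiple of $z$. But $z^2=0$.
\end{proof}

\begin{lemma}\label{top}
Let $Z$ be a closed connected oriented $m$-manifold with $m\ge2$, and let $c_Z:Z\to S^m$ collapse the complement of a disk. If $\vartheta\in\pi_mE$ satisfies $c_Z^*\vartheta=J(m-TZ)$, then $\vartheta=0$.
\end{lemma}

\begin{proof}
The Thom spectrum of $\vartheta$ lies in a cofiber sequence
$$R\longrightarrow(S^m)^\vartheta\longrightarrow\Sigma^mR\xrightarrow{\ \pm\vartheta\ }\Sigma R,$$
where we identify $\pi_mE$ with $\pi_{m-1}R$. The map $c_Z$ carries $[Z]\in\pi_m(R\wedge Z^{m-TZ})$ to a class in $\pi_m((S^m)^\vartheta)$ which projects to a unit in $\pi_m\Sigma^mR$. So $\vartheta=0$.
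\end{proof}

\begin{proof}[Proof of Theorem \ref{nogo}]
We show by induction that $\lambda$ vanishes on each $\CP^n$, the case $n=0$ being clear. If it vanishes on $\CP^{n-1}$, then $\lambda|_{\CP^n}=c_{\CP^n}^*\vartheta$ for some $\vartheta\in\pi_{2n-1}R$. It suffices to show that $\vartheta$ maps to zero in $\pi_*R'$, so we now work over $R'$.

Apply Lemma \ref{shear} with $N=n+1$ and with $N=n+2$, and subtract. This gives $g'^*\lambda=g^*\lambda$, and the right side is zero because $g$ factors through $\CP^{n-1}$. The map $g'$ has degree $n$, so by Hopf's theorem $c_{\CP^n}\circ g'$ is homotopic to $c_Y$ followed by a self-map of $S^{2n}$ of degree $n$. Therefore
$$c_Y^*(n\vartheta)=g'^*\lambda=0=-n\,g^*\lambda=J(2n-TY),$$
using that $\CP^1$ is stably parallelizable. Lemma \ref{top} gives $n\vartheta=0$. On the other hand $J(2n-T\CP^n)=c_{\CP^n}^*(-(n+1)\vartheta)$, so the same lemma gives $(n+1)\vartheta=0$. Hence $\vartheta=0$, which completes the induction.

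The Thom space of $H$ over $\CP^n$ is $\CP^{n+1}$. So each $\CP^{n+1}$ carries a reduced class of degree $2$ in $R$-cohomology which restricts to the standard generator on $\CP^1$. The powers of such a class form a basis, so the restrictions $R^*(\CP^{n+1})\to R^*(\CP^n)$ are onto. We may thus choose these classes compatibly, and they lift to a complex orientation on $\CP^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
If $R$ is complex orientable, then $R'=R\wedge MUP$ has the stated homotopy groups, and Theorem \ref{main} applies to it. So (1) implies (2), which clearly implies (3). Restricting (\ref{mult}) to pairs of constant loops shows that every multiplicative twist restricts to $J\xi$ on $M$. So (3) implies (1) by Theorem \ref{nogo}.
\end{proof}

Taking $n=1$ and $N=2$ in Lemma \ref{shear}, a multiplicative twist for $\CP^2$ forces $3\lambda|_{\CP^1}=\eta$ to vanish in $\pi_1R$. This is the claim made in the introduction.

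\section{Proofs of technical results}\label{tech}

\subsection{Hochschild homology}

\begin{proof}[Proof of Lemma \ref{colim}]
Let $i_x^*$ be the right adjoint of $i_x$. Functors out of $\sD_f$ form the limit of the categories of functors out of the $\sD_x$. Hence
$$\Hom(\mathrm{id},F)\simeq\lim_x\Hom(i_x,Fi_x)\simeq\lim_x\Hom(i_xi_x^*,F).$$
The first equivalence respects composition and is our first formula. The second shows that the counits induce $\colim_xi_xi_x^*\simeq\mathrm{id}$. The trace preserves colimits and is cyclically invariant, so
$$\Tr(F)\simeq\colim_x\Tr(Fi_xi_x^*)\simeq\colim_x\Tr(i_x^*Fi_x).$$
Every endofunctor of $\sD_x$ is multiplication by an object of $\sA$, and $i_x^*Fi_x$ is multiplication by $F_x$. Its trace is therefore $F_x\otimes\ell_x$.

By definition, $HH_*(i_x)$ is the composite $\Tr(\mathrm{id})\to\Tr(i_x^*i_x)\simeq\Tr(i_xi_x^*)\to\Tr(\mathrm{id})$ induced by the unit and the counit. This gives the statement about units. The statement about cap products follows from naturality in $F$, since a transformation $\mathrm{id}\to F$ induces $B_x\to F_x$ by composition with its restriction to $\sD_x$.
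\end{proof}

\begin{proof}[Proof of Proposition \ref{HH}]
Put $P=\Pic R$, and let $\sV=\sS_{/P}$ with the convolution product, so that $\Pic\sV=P$. The forgetful functor $\sV\to\sS$ and the Thom spectrum functor from $\sV$ to $R$-modules are symmetric monoidal and preserve colimits \cite{abg}. We may form $\sD_f$ over $\sV$, and so obtain a symmetric monoidal functor
$$(X,f)\longmapsto HH_*(\sD_f)$$
from $\sS_{/BP}$ to objects of $\sV$ with $\T$-action. Such an object is a $\T$-space with an invariant map to $P$. By base change to $\sS$, the $\T$-space in question is $LX$. By base change to $R$-modules, its Thom spectrum is the Hochschild homology that we want. By naturality, its map to $P$ is $\sigma\circ Lf$, where $\sigma:LBP\to P$ is the value on the terminal object $(BP,\mathrm{id})$.

The terminal object is a commutative algebra, so $\sigma$ is an invariant map of grouplike $E_\infty$-spaces. In other words, it is an equivariant map of connective spectra $F(\T_+,\Sigma E)\to E$. By Atiyah duality, the inclusion of based loops $E\to F(\T_+,\Sigma E)$ extends to an equivariant equivalence
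$$\T_+\wedge E\simeq F(\T_+,\Sigma E).$$
Thus $\sigma$ is determined by its restriction $\epsilon:E\to E$ to the based loops. As $\int$ restricts to the identity, $\sigma\simeq\epsilon\circ\int$, and $\sigma\circ Lf\simeq\omega_{\epsilon f}$.

Now apply Lemma \ref{colim} over $\sV$. On underlying spaces, $B_x$ is $\Omega_xX$ under concatenation, $\ell_x$ is a point, and the formula reads $LX=\colim_x\Omega_xX$. So $B_x\otimes\ell_x$ is the fiber of $ev$, equipped with the restriction of $\sigma\circ Lf$. Take $X=BP$ and let $x$ be the base point. Then $\ell_x$ is the unit, and $B_x$ is the Thom object of $\Omega BP\simeq P$, that is, this equivalence regarded as an object of $\sV$. It follows that $\Omega^\infty\epsilon$, and hence $\epsilon$, is an equivalence. We adjust our identification by $\epsilon^{-1}$, which gives the first two statements.

Finally, $B_x$ is an algebra in $\sV$, naturally in $x$. This says that $\omega_f-\ell_x:\Omega_xX\to P$ is multiplicative, which is the last statement.
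\end{proof}

\subsection{A complex orientable ring without cyclic orientations}

We prove Proposition \ref{counter}. Cohomology has coefficients in $\F_2$ unless otherwise indicated. Let $b$ be the fiber of $Sq^4c_1:bu\to\Sigma^6H\F_2$, where $c_1$ is the bottom class. Let $R$ be the $E_\infty$ Thom spectrum of $b\to bu\to\pic\bS$.

Since $Sq^4$ kills classes of degree $2$ on spaces, $\Omega^\infty b\simeq BU\times K(\Z/2,5)$ over $BU$. So complex bundles are $R$-orientable, and $R\simeq MU\wedge K(\Z/2,5)_+$ as a spectrum. Let $q$ be the cofiber of $b\to bo$. The tautological orientation extends $J$ to a map $\psi:q\to\tau_{\ge1}E$. Put $E'=\tau_{\le6}\tau_{\ge1}E$. The homotopy groups are as follows.
$$\begin{array}{c|cccccc}
 &\pi_1&\pi_2&\pi_3&\pi_4&\pi_5&\pi_6\\\hline
q&\Z/2&0&\Z&0&0&\Z/2\\
E'&\Z/2&0&\Z&0&\Z^2&\Z/2
\end{array}$$

The map $\psi$ is an isomorphism on $\pi_1$, as $J$ is. For $n\geq1$, an element of $\pi_{n+1}q$ is a $b$-structure on the stably trivial bundle over $S^n$, and $\psi$ sends it to the resulting bordism class in $\pi_nR$. For $n=2$ the generator has first Chern number $\pm2$, so it gives a generator of $\pi_2R=\pi_2MU$. For $n=5$ it is the essential map $S^5\to K(\Z/2,5)$, which is nonzero in homology. So $\psi$ is an isomorphism on $\pi_3$ and $\pi_6$, and there is a cofiber sequence
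\begin{equation}\label{cof}
\tau_{\le6}q\longrightarrow E'\longrightarrow\Sigma^5H\Z^2.
\end{equation}

\begin{lemma}\label{fourth}
Let $\iota\in H^1(E')$ be the bottom class. For any space $X$ and $f\in(E')^1(X)$, the class $v=f^*\iota\in H^2(X)$ satisfies $v^4=Sq^2y$, where $y$ is the reduction of a class in $H^6(X;\Z)$.
\end{lemma}

\begin{proof}
The first $k$-invariant of $bo$ is $Sq^2$, so $Sq^2\iota$ vanishes in $H^3(bo)$. In $H^3(q)$ it is therefore a multiple of $\delta c_1$, where $\delta:H^2(b)\to H^3(q)$ is the connecting map. Since $Sq^4c_1=0$ on $b$, we have $Sq^4Sq^2\iota=0$ in $H^7(q)$, and hence in its subgroup $H^7(\tau_{\le6}q)$. By (\ref{cof}), the class $Sq^4Sq^2\iota\in H^7(E')$ comes from $H^7(\Sigma^5H\Z^2)$. Every element of that group is $Sq^2$ of the reduction of an integral class. Now use $Sq^4Sq^2v=v^4$.
\end{proof}

Let $M$ be the Grassmannian of oriented $3$-planes in $\R^{13}$, with tautological bundle $V$. It is simply connected, and $M\to BSO(3)$ is $10$-connected. Writing $w_i=w_i(V)$, we have $H^2(M)=\{0,w_2\}$, $w_3\ne0$ and $w_2^4\ne0$. The group $H^6(M;\Z)$ is generated by $(\beta w_2)^2$, whose reduction $w_3^2$ is killed by $Sq^2$. Also $TM\oplus(V\otimes V)\cong13V$, and the total Stiefel--Whitney class of $V\otimes V$ is a square. Hence $w_3(M)=w_3\ne0$.

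Suppose that $M$ were cyclically $R$-orientable. By Proposition \ref{obstruction}, $J\xi=\eta f$ for some $f\in E^1(M)$. As $M$ is simply connected, $f$ and this equation lift to $\tau_{\ge1}E$, and so pass to $E'$. Lemma \ref{fourth} gives $v^4=0$, and hence $v=0$. The image of $f$ in $(\tau_{\le3}E')^1(M)$ therefore comes from $\Sigma^3H\Z$, on whose cohomology theory $\eta$ acts as zero. So $J\xi$ vanishes in $\tau_{\le3}E'\simeq\tau_{\le3}q$. It follows that over the $3$-skeleton of $M$, the bundle $\xi$ lifts to $b$ and is stably complex. Thus $w_3(M)=0$, a contradiction. \qed

\end{document}
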